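\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ext}{\operatorname{e}}
\newcommand{\hext}{\widehat{\operatorname{e}}}

\title[Spaces of small extent are $\omega$-resolvable]
{$\pi$-regular spaces of small extent are $\omega$-resolvable:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the following theorem of
Juh\'asz, Soukup and Szentmikl\'ossy. Let $\kappa$ be an uncountable
regular cardinal. If all non-empty open sets of a regular space have at
least $\kappa$ points and all its closed discrete sets have fewer than
$\kappa$ points, then the space is $\omega$-resolvable.

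The proof uses no induction on the size of the space or on the number of
dense sets, and it needs only $\pi$-regularity in place of regularity.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is \emph{$\lambda$-resolvable} if it has $\lambda$ pairwise
disjoint dense subsets. This requires $\lambda\le\Delta(X)$, where the
\emph{dispersion character} $\Delta(X)$ is the least cardinality of a
non-empty open subset of $X$. The \emph{extent} $\ext(X)$ is the supremum
of the cardinalities of the closed discrete subsets of $X$, and $\hext(X)$
is the least cardinal that is not the cardinality of such a subset. So
$\hext(X)\le\kappa$ says that every set of size $\kappa$ has an
accumulation point.

Malykhin \cite{M} asked whether a regular Lindel\"of space with
$\Delta(X)>\omega$ must be $2$-resolvable. Pavlov \cite{P} showed that
regular spaces with $\Delta(X)>\ext(X)^+$ are $\omega$-resolvable, and
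Filatova \cite{F} completed the positive answer by treating the case
$\Delta(X)=\omega_1$. Juh\'asz, Soukup and Szentmikl\'ossy simplified
Pavlov's argument in \cite{JSS1}. In \cite[Theorem 3.1]{JSS2} they then
proved a common strengthening of the two results: a regular space is
$\omega$-resolvable whenever $\Delta(X)\ge\kappa\ge\hext(X)$ for some
uncountable regular $\kappa$.

Their proof is a transfinite induction on $|X|$ with an inner induction
from $n$- to $(n+1)$-resolvability. It uses a theorem of Illanes \cite{I},
a two-colouring construction based on \cite{F}, and the theorem of
\cite{JSS1} on spaces of small spread, and it needs a further argument
when $|X|$ has cofinality below $\kappa$. The extension in \cite{JSS3} to
spaces generated by subspaces of countable extent relies on this theorem.
More recently Lipin \cite{L} proved that a regular space with
$|X|=\Delta(X)$ is $|X|$-resolvable if all its subsets of size
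$\operatorname{cf}|X|$ have \emph{complete} accumulation points. That
hypothesis does not follow from a bound on the extent.

Our proof of the theorem of \cite{JSS2}, given below as
theorem~\ref{tm:main}, avoids both inductions and all the tools just
listed. Call a set of size $\mu$ \emph{$\mu$-thin} if all its subsets of
smaller size are closed. The key step is theorem~\ref{tm:thin}: if $\mu$
is regular, $\Delta(X)\ge\mu$, and no subspace of the regular space $X$ is
$\omega$-resolvable, then $\mu$-thin sets occur in every non-empty open
set. We use this twice. With $\mu=\kappa^+$ it disposes at once of all
cardinalities above $\kappa$, regular or singular. With $\mu=\kappa$ it
supplies the sets to which a counting argument of Lipin can be applied.

The new point is the proof of theorem~\ref{tm:thin}. We cut the space into
a well-ordered sequence of pieces of size $<\mu$, with no restriction on
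the length of the sequence. This replaces the chains of length
$\operatorname{cf}|X|$ used in \cite{JSS2}, and so the cardinality of $X$
plays no role. The other ingredients are adapted from \cite{JSS2} and
\cite{L}. We name their sources as we go and prove them in full.

\section{Preliminary results}

All spaces, including subspaces, are non-empty and $T_1$. We write
$\tau^+(X)$ for the family of non-empty open subsets of $X$, and $A'$ for
the set of accumulation points of $A$. A family of non-empty sets is a
\emph{$\pi$-network} in $X$ if every $U\in\tau^+(X)$ includes one of its
members. The space $X$ is \emph{$\pi$-regular} if the sets $\overline V$
with $V\in\tau^+(X)$ form a $\pi$-network. Regular spaces are
$\pi$-regular.

We begin with a standard reduction.

\begin{theorem}[El'kin, \cite{El}]\label{tm:el}
If the $\omega$-resolvable subspaces of $X$ form a $\pi$-network, then $X$
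is $\omega$-resolvable.
\end{theorem}

\begin{proof}
A maximal disjoint family $\mc R$ of $\omega$-resolvable subspaces has
dense union. If $D_{R,n}$ $(n<\omega)$ are disjoint dense subsets of
$R\in\mc R$, then the sets $\bigcup_{R\in\mc R}D_{R,n}$ are disjoint and
dense in $X$.
\end{proof}

The next lemma provides the pieces mentioned in the introduction. They are
the fibres of a function $\rho$, chosen so that no point is approached by
a small set from above. The closing-off argument in the proof is of a
familiar kind; compare \cite[Section 3]{JSS1} and
\cite[Lemma 2.11]{JSS2}.\footnote{Numbered references to \cite{JSS1},
\cite{JSS2} and \cite{L} follow the arXiv versions.}

\begin{lemma}\label{lm:above}
Let $\mu$ be an uncountable regular cardinal, and call a set \emph{small}
if it has size $<\mu$. If $X$ has no $\omega$-resolvable subspace, then
there is an ordinal-valued function $\rho$ on $X$ with small fibres such
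that
\begin{equation}\label{eq:above}
x\notin\overline{\{y\in S:\rho(y)>\rho(x)\}}
\quad\text{for all $x\in X$ and all small $S\subset X$.}
\end{equation}
\end{lemma}

\begin{proof}
It is enough to show that every non-empty $R\subset X$ has a non-empty
small subset $B$ such that
\begin{equation}\label{eq:block}
B\cap\overline S=\emptyset
\quad\text{for all small $S\subset R\setminus B$.}
\end{equation}
Indeed, we can then recursively choose such a set $B_\xi$ for
$R=X\setminus\bigcup_{\eta<\xi}B_\eta$ until $X$ is exhausted, and let
$\rho$ take the value $\xi$ on $B_\xi$.

Suppose that some non-empty $R$ has no such subset. We claim that every
small $P\subset R$ lies in the closure of a small set
$Q\subset R\setminus P$. For each point of $P$ that is in the closure of
some small subset of $R\setminus P$, choose one such subset, and let $Q$
be the union of the chosen sets. Then $Q$ is small because $\mu$ is
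regular. Put $B=P\setminus\overline Q$, and let $S\subset R\setminus B$ be
small. The closure of $S\cap P$ misses $B$ since
$S\cap P\subset\overline Q$, and the closure of $S\setminus P$ misses $B$
by the choice of $Q$. So $B$ satisfies \eqref{eq:block} and must be empty,
which proves the claim.

Starting from a singleton $C_0\subset R$, the claim gives pairwise
disjoint small sets $C_n\subset R$ $(n<\omega)$ with
$\bigcup_{k<n}C_k\subset\overline{C_n}$. For every infinite
$I\subset\omega$, the set $\bigcup_{n\in I}C_n$ is dense in
$C=\bigcup_{n<\omega}C_n$. Splitting $\omega$ into infinitely many
infinite sets, we see that $C$ is $\omega$-resolvable, a contradiction.
\end{proof}

Approach from below can be excluded locally, for any $\rho$, by passing to
a dense set. This is essentially \cite[Lemma 2.12]{JSS2}, and the idea
goes back to the use of left-separated subspaces in \cite{P}.

\begin{lemma}\label{lm:below}
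Let $\rho$ be an ordinal-valued function on a space $U$ that is not
$\omega$-resolvable. Then there are a dense set $Y\subset U$ and
$W\in\tau^+(U)$ such that
\begin{equation}\label{eq:below}
x\notin\overline{\{y\in Y:\rho(y)<\rho(x)\}}
\quad\text{for all $x\in W$.}
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_0=U$ and
\[
Y_{n+1}=\bigl\{x\in U:
x\in\overline{\{y\in Y_n:\rho(y)<\rho(x)\}}\bigr\}.
\]
By induction, $Y_{n+1}\subset Y_n$. If an open set $G$ meets $Y_n$, then a
point of $G\cap Y_n$ at which $\rho$ is least does not belong to
$Y_{n+1}$. Hence $Y_n\setminus Y_{n+1}$ is dense in $Y_n$. These
differences are pairwise disjoint and $U$ is not $\omega$-resolvable, so
not every $Y_n$ is dense in $U$. Take $n$ such that $Y_n$ is dense but
$Y_{n+1}$ is not, and let $Y=Y_n$ and $W=U\setminus\overline{Y_{n+1}}$.
\end{proof}

Together the two lemmas produce sets of the following kind, which also
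appear, under other hypotheses, in \cite[Lemma 3.3]{JSS1} and in the proof
of \cite[Theorem 3.1]{JSS2}.

\begin{definition}
Let $\mu$ be an infinite cardinal. A set $E\subset X$ is
\emph{$\mu$-thin} in $X$ if $|E|=\mu$ and every subset of $E$ of size
$<\mu$ is closed in $X$.
\end{definition}

Note that these smaller subsets are then also discrete. Note too that
every subset of $E$ of size $\mu$ is again $\mu$-thin.

\begin{theorem}\label{tm:thin}
Let $\mu$ be an uncountable regular cardinal, and let $X$ be a
$\pi$-regular space with $\Delta(X)\ge\mu$ that has no $\omega$-resolvable
subspace. Then the $\mu$-thin sets form a $\pi$-network in $X$.
\end{theorem}

\begin{proof}
Take $\rho$ from lemma~\ref{lm:above}, and again let ``small'' mean of
size $<\mu$. Given $U\in\tau^+(X)$, apply lemma~\ref{lm:below} to
$\rho\upharpoonright U$ to get $Y$ and $W$. Choose $V\in\tau^+(X)$ with
$\overline V\subset W$ and put $Z=V\cap Y$, so that
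$V\subset\overline Z\subset W$. By \eqref{eq:above} and \eqref{eq:below},
\begin{equation}\label{eq:level}
\text{if $S\subset Z$ is small and $x\in\overline S$, then }
x\in\overline{\{y\in S:\rho(y)=\rho(x)\}}.
\end{equation}

If $Z$ were small, then \eqref{eq:level} with $S=Z$ would give
$\rho[V]\subset\rho[Z]$. So $V$ would be covered by fewer than $\mu$ small
fibres, contrary to $\Delta(X)\ge\mu$. Thus $|Z|\ge\mu$. As the fibres are
small and $\mu$ is regular, $\rho$ is one-to-one on some $E\subset Z$ of
size $\mu$.

Let $S\subset E$ be small and $x\in\overline S$. The set
$\{y\in S:\rho(y)=\rho(x)\}$ has at most one element, so it is closed, and
\eqref{eq:level} yields $x\in S$. Hence $E$ is a $\mu$-thin subset of $U$.
\end{proof}

It remains to turn thin sets into dense sets. A family of sets of size
$\kappa$ is \emph{almost disjoint} if any two distinct members have fewer
than $\kappa$ common points. We use the classical fact that a set of
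infinite regular size $\kappa$ has an almost disjoint family of $\kappa^+$
subsets. (Extend a partition into $\kappa$ sets of size $\kappa$ to a
maximal almost disjoint family. If this could be listed without
repetitions as $\{A_\alpha:\alpha<\kappa\}$, then picking a point from
each $A_\alpha\setminus\bigcup_{\beta<\alpha}A_\beta$ would contradict
maximality.)

The following is a version of the regular case of Lipin's theorem. The
counting in its proof is that of \cite[Lemma 4.3]{L}, and the final
disjointification comes from \cite[Theorem 2.7]{JSS2}.

\begin{theorem}\label{tm:count}
Let $\kappa$ be an infinite regular cardinal, and let $X$ be a
$\pi$-regular space with $\hext(X)\le|X|=\kappa$. If the $\kappa$-thin
sets form a $\pi$-network in $X$, then $X$ is $\kappa$-resolvable.
\end{theorem}

\begin{proof}
Call an almost disjoint family of $\kappa$-thin sets \emph{rich} if every
accumulation point of one of its members is an accumulation point of more
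than $\kappa$ of its members.

Every $\kappa$-thin set $E$ has a non-empty rich family of subsets. To see
this, take an almost disjoint family $\mc E$ of $\kappa^+$ subsets of $E$,
put $\mc E_x=\{A\in\mc E:x\in A'\}$, and let
\[
\mc B=\mc E\setminus\bigcup\{\mc E_x: x\in X,\ |\mc E_x|\le\kappa\}.
\]
Since $|X|=\kappa$, at most $\kappa$ sets have been removed. So $\mc B$ is
non-empty, and each $\mc E_x\cap\mc B$ is either empty or of size
$\kappa^+$. That is, $\mc B$ is rich.

The union of a chain of rich families is rich, so by Zorn's lemma there is
a maximal rich family $\mc A$. We claim that
$H=\bigcup\{A':A\in\mc A\}$ is dense. If not, then by $\pi$-regularity
there is a $\kappa$-thin set $E$ with $\overline E\cap H=\emptyset$. For
each $A\in\mc A$ we have $(A\cap E)'\subset H\cap\overline E=\emptyset$,
and so $|A\cap E|<\kappa$ because $\hext(X)\le\kappa$. Adding to $\mc A$ a
non-empty rich family of subsets of $E$ therefore gives a strictly larger
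rich family, which is impossible.

Now write
$H\times\kappa=\{\langle x_\alpha,i_\alpha\rangle:\alpha<\kappa\}$. As
$\mc A$ is rich, we can recursively pick distinct sets $A_\alpha\in\mc A$
with $x_\alpha\in A_\alpha'$. The sets
$C_\alpha=A_\alpha\setminus\bigcup_{\beta<\alpha}A_\beta$ are pairwise
disjoint. By almost disjointness and the regularity of $\kappa$ we have
$|A_\alpha\setminus C_\alpha|<\kappa$. So $A_\alpha\setminus C_\alpha$ is
closed and discrete, whence $x_\alpha\in C_\alpha'$. Thus the sets
\[
D_i=\bigcup\{C_\alpha:i_\alpha=i\}\qquad(i<\kappa)
\]
are pairwise disjoint, and each is dense because its closure includes $H$.
\end{proof}

\section{The Main Result}

The theorem of Juh\'asz, Soukup and Szentmikl\'ossy now follows, with
regularity weakened to $\pi$-regularity.

\begin{theorem}\label{tm:main}
If $X$ is a $\pi$-regular space and
\[
\Delta(X)\ge\kappa\ge\hext(X)
\]
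for some uncountable regular cardinal $\kappa$, then $X$ is
$\omega$-resolvable. In particular, this is so if $X$ is regular and
$\Delta(X)>\ext(X)$.
\end{theorem}

\begin{proof}
Suppose that $X$ is not $\omega$-resolvable. By theorem~\ref{tm:el}, some
$G\in\tau^+(X)$ has no $\omega$-resolvable subspace. Among the non-empty
regular closed subsets of $X$ included in $G$, let $R$ have the least
cardinality. Every member of $\tau^+(R)$ includes a non-empty open subset
of $X$, and hence a non-empty regular closed subset of $X$. It follows
that $R$ is $\pi$-regular and $\Delta(R)=|R|\ge\kappa$. Also
$\hext(R)\le\kappa$, since $R$ is closed.

If $|R|>\kappa$, then theorem~\ref{tm:thin} with $\mu=\kappa^+$ gives a
$\kappa^+$-thin set in $R$. Its subsets of size $\kappa$ are closed and
discrete, contradicting $\hext(R)\le\kappa$.

If $|R|=\kappa$, then theorem~\ref{tm:thin} with $\mu=\kappa$ and
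theorem~\ref{tm:count} show that $R$ is $\kappa$-resolvable, contradicting
the choice of $G$.

Finally, if $\Delta(X)>\ext(X)$, then $X$ has no isolated points. So $X$
and $\ext(X)$ are infinite, and we may take $\kappa=\ext(X)^+$.
\end{proof}

We close with some remarks on the hypotheses. The proof also works for
$\kappa=\omega$, because theorem~\ref{tm:thin} is trivial for
$\mu=\omega$: every countably infinite set is $\omega$-thin. For this
$\kappa$ a stronger conclusion is known, as Pytkeev \cite{Py} proved that
countably compact regular spaces without isolated points are
$\omega_1$-resolvable.

The proof in \cite{JSS2} uses full regularity when $|X|=\kappa$, and the
one above does not. Still, $\pi$-regularity cannot be replaced by the
Hausdorff property, as an example of Malykhin \cite{M} shows.

The regularity of $\kappa$ is needed only in the case $|R|=\kappa$. The
question raised in \cite{JSS2} of whether it can be omitted there is not
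settled by our argument.

\begin{thebibliography}{99}

\bibitem{El}
A.~G. El'kin, \emph{On the maximal resolvability of products of
topological spaces}, Soviet Math. Dokl. \textbf{10} (1969), 659--662.

\bibitem{F}
M.~A. Filatova, \emph{Resolvability of Lindel\"of spaces}, Fundam. Prikl.
Mat. \textbf{11} (2005), no.~5, 225--231; English translation in
J. Math. Sci. \textbf{146} (2007), 5603--5607.

\bibitem{I}
A. Illanes, \emph{Finite and $\omega$-resolvability}, Proc. Amer. Math.
Soc. \textbf{124} (1996), 1243--1246.

\bibitem{JSS1}
I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{Resolvability of
spaces having small spread or extent}, Topology Appl. \textbf{154} (2007),
144--154; arXiv:math/0609091.

\bibitem{JSS2}
I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{Regular spaces of
small extent are $\omega$-resolvable}, Fund. Math. \textbf{228} (2015),
27--46; arXiv:1311.1719.

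\bibitem{JSS3}
I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{On the resolvability
of Lindel\"of-generated and (countable extent)-generated spaces}, Topology
Appl. \textbf{259} (2019), 267--274.

\bibitem{L}
A.~E. Lipin, \emph{Resolvability and complete accumulation points},
arXiv:2301.12748 (2023).

\bibitem{M}
V.~I. Malykhin, \emph{Borel resolvability of compact spaces and their
subspaces}, Math. Notes \textbf{64} (1998), 607--615.

\bibitem{P}
O. Pavlov, \emph{On resolvability of topological spaces}, Topology Appl.
\textbf{126} (2002), 37--47.

\bibitem{Py}
E.~G. Pytkeev, \emph{Resolvability of countably compact regular spaces},
Proc. Steklov Inst. Math. (2002), suppl.~2, S152--S154.

\end{thebibliography}

\end{document}
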